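\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calE}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[A cubic lower bound for elastic collisions]{A short proof of the cubic lower bound for the number of elastic collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
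We give a short, self-contained proof of the theorem of Burdzy and Duarte that $n\geq 3$ identical balls in $\R^d$, $d\geq 2$, can collide more than $n^3/27$ times. The example is a small perturbation of a motion given in closed form.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Suppose that $n$ identical balls move freely in $\R^d$ and collide elastically. We write $K(n,d)$ for the largest number of collisions that can be produced by a choice of their initial positions and velocities. Section \ref{prelim} specifies which events are counted.

Given $n\geq 3$, put $n_1=\lfloor n/3\rfloor$, $n_2=n-2n_1$ and
\begin{align*}
f(n)=n_1(n_1+1)n_2+n_2(n_2-1)/2+n_1(n_1-1).
\end{align*}
This number exceeds $n^3/27$. The purpose of this note is to give a simple proof of the main result of Burdzy and Duarte \cite[Thm.~1.1]{BD}.

\begin{theorem}\label{main}
If $n\geq 3$ and $d\geq 2$ then $K(n,d)\geq f(n)$.
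\end{theorem}

We will obtain it from a slightly stronger bound.

\begin{theorem}\label{pm}
If $p,m\geq 1$ and $d\geq 2$ are integers then
\begin{align}\label{bound}
K(2p+m,d)\geq mp(p+2)+m(m-1)/2.
\end{align}
\end{theorem}

For $p=n_1$ and $m=n_2$, the right hand side of \eqref{bound} equals
\begin{align*}
f(n)+n_1(n_2-n_1+1).
\end{align*}
Since $n_2\geq n_1$, Theorem \ref{main} follows. The same bound also covers the second result of \cite{BD}, that $K(n,d)>n(n-1)/2$ for $4\leq n\leq 6$, which was proved there by a separate construction.

\begin{corollary}\label{small}
If $n\geq 3$ and $d\geq 2$ then $K(n,d)\geq n(n-1)/2+n-3$.
\end{corollary}

The proof of Theorem \ref{pm} has two parts. A change of coordinates depending on one parameter $\delta$ puts the collision law in a form that has a limit as $\delta\to0$. We then write down a solution of the limiting law, using straight lines and one triangular wave, and count its collisions.

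\medskip

Vaserstein \cite{Vas} proved that every trajectory has finitely many collisions, and Burago, Ferleger and Kononenko \cite{BFK} gave a uniform upper bound, later improved in \cite{Bur}. The proof of Theorem \ref{main} in \cite{BD} uses three arms of discs meeting at angles of $120$ degrees. It adds ever faster discs one at a time, controls the shape of the configuration after each stage, and relies on convergence in the Skorohod space.

Lower bounds exponential in $n$ were found by Burago and Ivanov \cite{BI} for $d\geq 3$, and recently by Qiu \cite{Qiu} for $d=2$. The collision counts in Qiu's proof exceed $f(n)$, so that paper gives another route to Theorem \ref{main}, and a far better bound for large $n$. What is new here is therefore the proof. Qiu constructs a model trajectory by recursion, builds a packing with many junctions, and computes the Gram matrix of its tangent cone. The model is then transferred to real discs by four lemmas of \cite{BI} (Lemmas 2.2, 3.3, 3.4 and 3.7). The argument below has one junction and one limit. It needs no recursive construction, tangent cone or Gram matrix, and it uses no result from these papers.

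It does use their ideas. Two arms of discs driven by a third come from \cite{BD}. The use of nearly perpendicular contacts and unequal scales to make an interaction one-sided comes from \cite{BI}. The planar junction in which two nearly opposite contacts are nearly perpendicular to a third appears in \cite{Qiu}, and the case $p=1$, $m=2$ of our example is the four-disc example of that paper. Our observation is that a single such junction with long arms has an explicit limiting motion, and that this motion already has enough collisions.

\section{Preliminaries}\label{prelim}

\subsection{General notation}
The symbol $Dx(t)$ stands for the right derivative of $x$ at $t$, and $Dx(t-)$ for the left derivative. The \emph{jump} of $Dx$ at $t$ is $Dx(t)-Dx(t-)$. We set $\sgn(0)=0$.

\subsection{Elastic collisions of balls}
Balls whose centers and velocities lie in a plane remain in that plane, so it is enough to treat $d=2$. By scaling, we may take the discs to have \emph{diameter} $1$.

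Consider two discs with centers $z$ and $z'$, and let $w=z'-z$. They collide at time $t$ if $|w(t)|=1$ and $\lambda:=w(t)\cdot Dw(t-)<0$. In that case
\begin{align}\label{law}
Dz(t)=Dz(t-)+\lambda w(t),\qquad Dz'(t)=Dz'(t-)-\lambda w(t).
\end{align}
Note that $\lambda$ is the left derivative of $(|w|^2-1)/2$. Unless another disc interferes, the two discs never touch again, because after the collision $|w|^2$ is convex and starts with derivative $-2\lambda>0$.

As in \cite[Remarks 2.1 and 2.2]{BD}, we count only collisions of this kind, in which neither disc touches a third one. Disjoint pairs of discs may collide at the same instant.

\begin{example}\label{oned}
We recall the classical description of equal masses on a line. Take finitely many continuous piecewise linear functions of time. Suppose that no three of them are ever equal, and that whenever two are equal, both are linear near that time and have different slopes. Call such an event a \emph{crossing}, and sort the functions by size at each time.

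Crossings correspond one-to-one to zeros of the differences between consecutive sorted functions. At such a zero the difference has a left derivative $\lambda<0$, and the two sorted functions exchange their slopes. In other words, the slope of the lower one jumps by $\lambda$ and the slope of the upper one jumps by $-\lambda$. Away from its crossings, a sorted function agrees locally with one of the original functions.
\end{example}

\section{The main example}\label{mainex}

\subsection{Notation}\label{notation}
Fix $p,m\geq 1$ and let $\delta>0$ be small. There will be a \emph{column} of discs $A_0,\dots,A_{m-1}$ and a \emph{row} of discs $B_{-p},\dots,B_p$. They share the disc $A_0=B_0$, so the number of discs is $2p+m$. Each disc $P$ will stay close to a reference point $r_P$, given by
\begin{align*}
r_{A_k}=(0,-k),\qquad r_{B_j}=(j\cos\delta,\,|j|\sin\delta);
\end{align*}
see Fig.~\ref{fig}. We call $(A_k,A_{k-1})$, $0<k<m$, the \emph{column pairs}, and $(B_{j-1},B_j)$, $-p<j\leq p$, the \emph{row pairs}. Two discs are \emph{neighbors} if they form one of these pairs.

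As $\delta\to0$, the reference points tend to distinct points of $\Z^2$ arranged in a letter T. If two discs are not neighbors then the limits of their reference points are at least $\sqrt2$ apart.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.05]
\foreach \j in {-3,-2,-1,1,2,3}{
  \draw ({\j*cos(8)},{abs(\j)*sin(8)}) circle (0.5);
  \node at ({\j*cos(8)},{abs(\j)*sin(8)}) {\small $B_{\j}$};
}
\foreach \k in {0,1,2}{
  \draw (0,-\k) circle (0.5);
  \node at (0,-\k) {\small $A_{\k}$};
}
\end{tikzpicture}
\caption{The reference configuration for $p=m=3$. Each half of the row makes the angle $\delta$ with the horizontal.}
\label{fig}
\end{figure}

\subsection{Qualitative description of the evolution}
This subsection is only a guide to the proof. Vertical speeds will be of order $\delta^2$ and horizontal speeds of order $\delta^3$. The row is then too slow to disturb the column, which behaves as a one-dimensional system. The column has $m(m-1)/2$ collisions, and $m-1$ of them are blows to $A_0$ from below.

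At the start, the two halves of the row move towards the middle. Three groups of $p$, $1$ and $p$ equal masses meeting on a line have $p^2+2p$ collisions, after which the row expands. Now $A_0$ receives a blow and rises like a wedge between $B_{-1}$ and $B_1$. Because of the angle $\delta$, a vertical speed of order $\delta^2$ closes the two adjacent gaps at a rate of order $\delta^3$. The blow is tuned so that it exactly reverses the expansion, and the row has another $p^2+2p$ collisions. Altogether there are $m$ such rounds.

\section{Proof of the main theorem}

\subsection{Rescaling of the system of discs}
Write the center of each disc $P$ as
\begin{align}\label{coord}
r_P+\bigl(\delta^3x_P(t),\ \delta^2y_P(t)\bigr).
\end{align}
Between collisions, $x_P$ and $y_P$ are linear functions of $t$.

Let $(P,Q)$ be a row pair or a column pair. Let $w=(w_1,w_2)$ be the vector from the center of $P$ to the center of $Q$, and put $\xi=x_Q-x_P$ and $\eta=y_Q-y_P$. With $a=3$ for a row pair and $a=2$ for a column pair, define the \emph{gap} $G^\delta$ and the vector $N^\delta$ by
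\begin{align*}
G^\delta=\frac{|w|^2-1}{2\delta^a},\qquad
N^\delta=\delta^a\Bigl(\frac{w_1}{\delta^3},\frac{w_2}{\delta^2}\Bigr).
\end{align*}
The pair collides when $G^\delta(t)=0$ and $DG^\delta(t-)<0$. Since $\lambda=\delta^aDG^\delta(t-)$, the law \eqref{law} says that
\begin{equation}\label{jump}
\begin{aligned}
&D(x_P,y_P)\ \text{ jumps by }\ DG^\delta(t-)\,N^\delta,\\
&D(x_Q,y_Q)\ \text{ jumps by }\ -DG^\delta(t-)\,N^\delta.
\end{aligned}
\end{equation}

For the row pair $(B_{j-1},B_j)$, let $\sigma=|j|-|j-1|=\pm1$. Then $w=(\cos\delta+\delta^3\xi,\ \sigma\sin\delta+\delta^2\eta)$, so
\begin{align*}
G^\delta=\xi\cos\delta+\sigma\eta\,\frac{\sin\delta}{\delta}+\frac{\delta^3\xi^2+\delta\eta^2}{2},\qquad
N^\delta=(\cos\delta+\delta^3\xi,\ \sigma\delta\sin\delta+\delta^3\eta).
\end{align*}
For a column pair, $w=(\delta^3\xi,\ 1+\delta^2\eta)$, so
\begin{align*}
G^\delta=\eta+\frac{\delta^4\xi^2+\delta^2\eta^2}{2},\qquad
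N^\delta=(\delta^2\xi,\ 1+\delta^2\eta).
\end{align*}
These are polynomials in $(\xi,\eta)$. As $\delta\to0$, their coefficients converge to those of
\begin{equation}\label{limit}
\begin{aligned}
G^0&=\xi+\sigma\eta, &\qquad N^0&=(1,0) &&\text{for a row pair},\\
G^0&=\eta, & N^0&=(0,1) &&\text{for a column pair}.
\end{aligned}
\end{equation}

\begin{definition}\label{def}
A \emph{limiting evolution} on $[0,T]$ is a family of continuous piecewise linear functions $(x_P,y_P)$, one for each disc, with the following properties.
\begin{enumerate}[(i)]
\item Every gap $G^0$ is non-negative, has finitely many zeros, and is positive at times $0$ and $T$.
\item Pairs whose gaps vanish at the same time are disjoint.
\item If the gap of a pair vanishes at $t$ then $DG^0(t-)<0$ and \eqref{jump} holds with $\delta=0$. The derivatives $D(x_P,y_P)$ have no other jumps.
\end{enumerate}
Each zero of each gap is counted as one collision.
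\end{definition}

The \emph{state} of a system at a given time is the list of the values of all $x_P$, $y_P$, $Dx_P$ and $Dy_P$.

\begin{proposition}\label{stable}
Suppose that a limiting evolution on $[0,T]$ has $M\geq1$ collisions. If $\delta>0$ is small enough, and the initial state of the discs \eqref{coord} is close enough to that of the limiting evolution, then the discs have exactly $M$ collisions in $[0,T]$, and no disc touches two others at once.
\end{proposition}

\begin{proof}
Cut $[0,T]$ into intervals $[\alpha,\beta]$, each containing exactly one collision time $\tau$ of the limiting evolution, with $\alpha<\tau<\beta$. Fix one of them, and let $\calE$ be the set of pairs that collide at $\tau$. Let $\delta\to0$, and at the same time let the state of the discs at $\alpha$ tend to that of the limiting evolution. We claim that eventually each pair in $\calE$ collides once in $[\alpha,\beta]$ and no other contacts occur, and that the state at $\beta$ tends to that of the limiting evolution. Applying this claim to the successive intervals proves the proposition.

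Consider the provisional motion on $[\alpha,\beta]$ in which two discs interact if they form a pair in $\calE$, and pass through each other otherwise. By (ii), it splits into isolated pairs and free discs.

Take a pair in $\calE$, and extend the initial straight motion of its two discs to all of $[\alpha,\beta]$. Along this motion $G^\delta$ is a polynomial in $t$ of degree at most $2$. Its coefficients tend to those of $\gamma\cdot(t-\tau)$, where $\gamma=DG^0(\tau-)<0$. Hence it is eventually strictly decreasing on $[\alpha,\beta]$ and has a single zero $\tau'$ there, with $\tau'\to\tau$ and $DG^\delta(\tau'-)\to\gamma$. So the pair collides at $\tau'$ and, being isolated, does not touch again. By \eqref{jump}, the outgoing values of $Dx$ and $Dy$ tend to those in the limiting evolution. It follows that the provisional motion converges to the limiting evolution uniformly on $[\alpha,\beta]$, and that its state at $\beta$ converges too.

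For neighbors that do not form a pair in $\calE$, the gap $G^0$ has a positive minimum on $[\alpha,\beta]$, so eventually $G^\delta>0$ on this interval. The centers of discs that are not neighbors stay at least $\sqrt2-o(1)$ apart, by Section \ref{notation}. Thus eventually only the pairs in $\calE$ come into contact, and the provisional motion is the true one.
\end{proof}

\subsection{The limiting evolution}

\begin{proposition}\label{explicit}
There is a limiting evolution on $[0,m]$ with exactly $mp(p+2)+m(m-1)/2$ collisions.
\end{proposition}

\begin{proof}
\begin{step}[The column]
Let $h_0\geq h_1\geq\dots\geq h_{m-1}$ be the result of sorting the linear functions
\begin{align*}
L_k(t)=2kt-k(k+1),\qquad k=0,\dots,m-1.
\end{align*}
For $k\neq l$, the functions $L_k$ and $L_l$ cross at the time $(k+l+1)/2\in(0,m)$. So there are $m(m-1)/2$ crossings, and no three of the functions are ever equal.

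Since $L_k-L_{k-1}=2(t-k)$, the function $L_k$ is strictly larger than all the others on $(k,k+1)$. Therefore $h_0=h_1$ only at the times $1,\dots,m-1$, and
\begin{align}\label{hjump}
Dh_0\ \text{ jumps by $2$ at }t=1,\dots,m-1,\ \text{ and has no other jumps}.
\end{align}
\end{step}

\begin{step}[The row]
Let $s(t)=\dist(t,2\Z)$ and $c_i=i/(2p+1)$. Let $u_{-p}\leq\dots\leq u_p$ be the result of sorting the functions
\begin{align*}
U_0(t)=0,\qquad U_i(t)=(-1)^i\bigl(s(t)-c_i\bigr),\quad i=1,\dots,2p.
\end{align*}
Let $i,l\geq1$ be distinct. Then $U_i=U_0$ exactly when $s=c_i$. If $i$ and $l$ have opposite parity then $U_i=U_l$ exactly when $s=(c_i+c_l)/2$. If they have the same parity then $U_i$ and $U_l$ are never equal. Three equal functions would thus have to be $U_0$, $U_i$ and $U_l$ with $s=c_i=c_l$, which is impossible.

All these values of $s$ lie in $(0,1)$, and $s$ maps each interval $[k,k+1]$ linearly onto $[0,1]$. So there are no crossings at integer times, and there are $2p+p^2$ crossings in each of the intervals $(0,1),\dots,(m-1,m)$. The two slopes at each crossing are different.

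Near an integer $k$, the function $s$ equals $|t-k|$ or $1-|t-k|$. In either case, $p$ of the functions $U_i$ have the form $b-|t-k|$ with $b>0$, another $p$ have the form $b+|t-k|$ with $b<0$, and the remaining one is $0$. Therefore
\begin{align}\label{ujump}
Du_j\ \text{ jumps by }-2\sgn(j)\ \text{ at }t=1,\dots,m-1.
\end{align}
\end{step}

\begin{step}[The junction]
Define
\begin{align*}
x_{B_j}&=u_j+\sgn(j)\,h_0\quad(|j|\leq p), & y_{B_j}&=0\quad(j\neq0),\\
y_{A_k}&=h_k\quad(0\leq k<m), & x_{A_k}&=0\quad(k\neq0).
\end{align*}
In particular, the disc $A_0=B_0$ has coordinates $(u_0,h_0)$. For the two row pairs containing this disc, $\xi=u_j-u_{j-1}+h_0$ and $\sigma\eta=-h_0$. For the other row pairs, $\xi=u_j-u_{j-1}$ and $\eta=0$. Hence \eqref{limit} gives
\begin{align*}
G^0=u_j-u_{j-1}\ \text{ for }(B_{j-1},B_j),\qquad
G^0=h_{k-1}-h_k\ \text{ for }(A_k,A_{k-1}).
\end{align*}
By Example \ref{oned}, the zeros of the gaps are the crossings counted in Steps 1 and 2, and the gaps have negative left derivatives there. This gives the required number of collisions and condition (i) of Definition \ref{def}.

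Two row pairs, or two column pairs, that collide at the same time are disjoint, because there are no triple crossings. A row pair and a column pair can share only the disc $A_0$. But $(A_1,A_0)$ collides only at integer times, and row pairs never do. This proves (ii).

It remains to check the jumps in (iii). By Example \ref{oned}, the derivatives $Dy_{A_k}=Dh_k$ jump only at column collisions, and they do so as \eqref{jump} prescribes with $N^0=(0,1)$. At an integer time, the jump of $Dx_{B_j}$ is
\begin{align*}
-2\sgn(j)+2\sgn(j)=0,
\end{align*}
by \eqref{hjump} and \eqref{ujump}. Between consecutive integers, $h_0$ and all $U_i$ are linear, so $Dx_{B_j}$ has the same jumps as $Du_j$. By Example \ref{oned} again, these occur only at row collisions, and they are those prescribed by \eqref{jump} with $N^0=(1,0)$. All other coordinates are constant.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{pm}]
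Apply Proposition \ref{stable} to the limiting evolution of Proposition \ref{explicit}. This gives $2p+m$ discs with $mp(p+2)+m(m-1)/2$ collisions in $[0,m]$, which proves Theorem \ref{pm}. Theorem \ref{main} was deduced from it in Section \ref{intro}.
\end{proof}

\begin{remark}
The count concerns only the interval $[0,m]$, but one can also exclude singular events outside it. For a fixed small $\delta$, Proposition \ref{stable} provides an open set of suitable initial conditions. For Lebesgue almost every initial condition, the evolution of hard discs is defined for all times and has neither grazing collisions nor collisions involving three or more discs; see \cite{Ale} or \cite[Prop.~4.1.1]{GST}.
\end{remark}

\section{Small families of balls}

\begin{proof}[Proof of Corollary \ref{small}]
Take $p=1$ and $m=n-2$. The right hand side of \eqref{bound} is then $3(n-2)+(n-2)(n-3)/2=n(n-1)/2+n-3$.
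\end{proof}

\begin{example}
For $p=1$ and $m=2$, the row is obtained by sorting $0$, $\frac13-s$ and $s-\frac23$. In the limiting evolution, $(B_0,B_1)$ collides at the times $\frac13,\frac23,\frac43,\frac53$, the pair $(B_{-1},B_0)$ collides at $\frac12$ and $\frac32$, and $(A_1,A_0)$ collides at time $1$. These seven collisions of four discs occur in the same order as in \cite[Example~1]{Qiu}.
\end{example}

\end{document}
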